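\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\centerline{\bf A Short Proof of the Edge Bound for Triangle-Free 5-Critical Graphs}
\vskip .4in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf ABSTRACT}
\bigskip

\noindent
Postle proved that a triangle-free $5$-critical graph on $n$ vertices has at least $(\frac94+\frac1{84})n-\frac54$ edges. He deduced this from a bound for all $5$-critical graphs, which has a correction term for vertex-disjoint cliques of size three and four. We give a short proof of that general bound. The argument also improves the constant $\frac1{84}$ to $\frac1{68}$.

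\section{Introduction}

Call a graph \emph{$k$-critical} when it cannot be colored with $k-1$ colors although all of its proper subgraphs can. Kostochka and Yancey~\cite{KY1} found the least asymptotic edge density of such graphs, settling a conjecture of Gallai~\cite{Gallai}. For $k=5$ their bound is $|E(G)|\ge\frac94|V(G)|-\frac54$. They later showed that equality arises from just one construction.

\begin{definition}\label{def:ore}
Let $G_1,G_2$ be disjoint graphs, $xy\in E(G_1)$ and $z\in V(G_2)$. Take $G_1-xy$ and $G_2-z$, and join each neighbor of $z$ to exactly one of $x$ and $y$, using both at least once. The result is an \emph{Ore-composition} of $G_1$ and $G_2$. The \emph{$5$-Ore graphs} form the smallest class that contains $K_5$ and is closed under Ore-composition.
\end{definition}

\begin{theorem}[Kostochka, Yancey~\cite{KY2}]\label{KY}
Every $5$-Ore graph $G$ is $5$-critical and has $9|V(G)|-4|E(G)|=5$. Every other $5$-critical graph $G$ has $9|V(G)|-4|E(G)|\le2$.
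\end{theorem}

Postle~\cite{Postle} conjectured that the least density of $k$-critical graphs goes up when $K_{k-2}$ is forbidden, and he proved this for $k=5$. Gao and Postle~\cite{GP} settled $k=6$, and Gould, Larsen and Postle~\cite{GLP} settled $k\ge33$. The reductions in these proofs can create cliques, so the statement proved by induction has to count them.

\begin{definition}
Give a triangle weight one and a copy of $K_4$ weight two. Then $T(G)$ is the largest total weight of a family of vertex-disjoint triangles and copies of $K_4$ in $G$.
\end{definition}

\begin{theorem}[Postle~\cite{Postle}]\label{Postle}
Put $\epsilon=\frac1{21}$, $\delta=8\epsilon$, $P=48\epsilon$ and $p(G)=(9+\epsilon)|V(G)|-4|E(G)|-\delta T(G)$. For a $5$-critical graph $G$ on $n$ vertices,
\begin{enumerate}
\item $p(G)=5+5\epsilon-2\delta$ if $G=K_5$,
\item $p(G)\le5+n\epsilon-(2+\frac{n-1}4)\delta$ if $G$ is any other $5$-Ore graph,
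\item $p(G)\le5-P$ if $G$ is not $5$-Ore.
\end{enumerate}
\end{theorem}

The purpose of this paper is to give a short proof of Theorem~\ref{Postle}. We write $|G|=|V(G)|$ and
$$\rho(G)=9|G|-4|E(G)|,\qquad q(G)=|G|-8T(G),\qquad \pi(G)=17\rho(G)+q(G).$$
The substance of Theorem~\ref{Postle} is its third part, which we obtain in the following stronger form.

\begin{theorem}\label{Main}
If $G$ is $5$-critical and not $5$-Ore, then $\pi(G)\le42$. Equivalently,
$$|E(G)|\ge\left(\frac94+\frac1{68}\right)|V(G)|-\frac{21}{34}-\frac2{17}T(G).$$
\end{theorem}

For such a graph, Theorems~\ref{KY} and~\ref{Main} give $21p(G)=\pi(G)+4\rho(G)\le50<57=21(5-P)$, which is part 3 of Theorem~\ref{Postle}. Part 1 holds because $T(K_5)=2$. Part 2 says that $T(G)\ge\frac{n+7}4$, and this is contained in Lemma~\ref{Packing}. In particular, $5$-Ore graphs contain triangles, and we get the following.

\begin{corollary}
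Every triangle-free $5$-critical graph on $n$ vertices has at least $(\frac94+\frac1{68})n-\frac{21}{34}$ edges.
\end{corollary}

We quote the same two results as~\cite{Postle} does, namely Theorem~\ref{KY} and an inequality of Kierstead and Rabern (Theorem~\ref{KR}). No lemma of~\cite{Postle} is assumed. Extending a colored set and cloning a vertex are techniques of Kostochka and Yancey~\cite{KY1,KY2}. The overall plan is Postle's: put $T$ into the potential, exclude twins from graphs that are almost counterexamples, and clone in order to reach the local structure in Lemma~\ref{Local}.

Much of the length of~\cite{Postle} goes into the structure of $5$-Ore graphs, through Ore-collapsible sets, the existence of diamonds and emeralds, and decompositions into frames and bars. Two observations let us do without that theory.

The first is that $\rho$ and $q$ should be tracked separately. By Theorem~\ref{KY}, a graph that is almost a counterexample has $q\ge2$. On the other hand, a graph that is nearly covered by two pieces of $5$-Ore graphs has too many cliques for this. Such cases therefore end with a count, and we never need to know how the pieces fit together.

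The second is Lemma~\ref{Rigid}. It implies that two of the subgraphs produced by cloning coincide as soon as they overlap next to the cloned vertices. Both halves of Lemma~\ref{Local} follow from this in a few lines.

Section 2 contains the three facts about $5$-Ore graphs that we need. Section 3 bounds the potential of proper subsets. Section 4 treats graphs that are almost counterexamples, Section 5 treats a minimum counterexample, and Section 6 finishes the proof by discharging.

\section{Cliques and Subgraphs in $5$-Ore Graphs}

From now on \emph{critical} means $5$-critical, \emph{Ore} means $5$-Ore, and a \emph{coloring} is a proper $4$-coloring. Critical graphs are $2$-connected and have minimum degree at least four.

\begin{definition}
A vertex is \emph{low} if it has degree four. Two low vertices with the same closed neighborhood are \emph{twins}, and three pairwise twins form a \emph{triplet}. A \emph{forced pair} of a graph $H$ consists of two distinct vertices that have the same color in every coloring of $H$. (If $H$ has no coloring, then every pair is forced.)
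\end{definition}

We use the following facts without comment. The values of $\rho$ on $K_1,\dots,K_5$ are $9,14,15,12,5$. The parameter $T$ is monotone under taking subgraphs and superadditive over vertex-disjoint subgraphs. It drops by at most one when a vertex is deleted, so $q(G-v)\le q(G)+7$.

An Ore graph other than $K_5$ has at least nine vertices and is an Ore-composition of two smaller Ore graphs. In the next two proofs, $G_1,G_2,x,y,z$ refer to such a composition, as in Definition~\ref{def:ore}.

\begin{lemma}\label{Packing}
Let $G$ be an Ore graph and $X$ a clique of $G$. Put $c=0$ if $X$ is empty and $c=2$ otherwise. Then
\begin{enumerate}
\item $T(G-X-w)\ge\frac{|G|+3}4-c$ for every vertex $w$, and
\item $T(G-X)\ge\frac{|G|+7}4-c$ if $G\ne K_5$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|G|$. For $K_5$ the first statement is clear. For $G\ne K_5$ it suffices to prove the second. As $x$ and $y$ are not adjacent in $G$, we may assume $y\notin X$. The subgraphs $G_1-x$ and $G_2-z$ of $G$ are disjoint, and every edge between them contains $y$. So $X$ meets at most one of them. Applying the first statement to both gives
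$$T(G-X)\ge\frac{|G_1|+3}4+\frac{|G_2|+3}4-c=\frac{|G|+7}4-c.\qedhere$$
\end{proof}

Taking $X$ empty, we see that every vertex $w$ of an Ore graph $G$ satisfies
\begin{equation}\label{piece}
|G-w|\le4T(G-w)-4\qquad\text{and}\qquad q(G-w)\le-|G|-7.
\end{equation}

The first part of the next lemma is due to Kostochka and Yancey~\cite{KY2}, who also found forced pairs inside the subsets with $\rho=9$. The second part reaches $\rho=12$, and one induction proves both. Subgraphs need not be induced.

\begin{lemma}\label{Subgraph}
Let $S$ be a subgraph of an Ore graph $G$, and let $a\in V(S)$.
\begin{enumerate}
\item If $S\ne G$, then $\rho(S)\ge9$.
\item If $|S|\ge2$ and $\rho(S)\le12$, then $(G-a)\cup S$ has a forced pair.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|G|$. For $G=K_5$ the first statement is clear. In the second, $S$ is $K_4$, $K_5-e$ or $K_5$, so $(G-a)\cup S$ contains a copy of $K_5-e$ and has a forced pair.

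Let $G\ne K_5$. Let $B$ be the subgraph of $G$ consisting of $G_2-z$ and its edges to $x$ and $y$. Since $G_1$ and $G_2$ are not colorable, $x,y$ is a forced pair of $G_1-xy$, whereas $x$ and $y$ differ in every coloring of $B$. Let $S_1\subseteq G_1$ be $S\cap(G_1-xy)$, with the edge $xy$ added if $B\subseteq S$. Let $S_2\subseteq G_2$ consist of $z$, the vertices of $S$ in $G_2-z$, and the edges of $G_2$ that correspond to edges of $S\cap B$.

If $B\subseteq S$, then $\rho(S)=\rho(S_1)$, because $\rho(G_2)-9=-4$. Otherwise $S_2\neq G_2$, and $\rho(S)=\rho(S_1)+\rho(S_2)-9\ge\rho(S_1)$ by induction. So in both cases $\rho(S_1)\le\rho(S)$.

If $S\ne G$, then $S_1\ne G_1$. The first statement follows by induction applied to $S_1$ or, when $S_1$ is empty, to $S\subseteq G_2-z$. For the second statement there are three cases.

If $a\notin V(G_1)$, then $G-a$ contains $G_1-xy$, which has a forced pair.

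If $V(S_1)=\{a\}$, then renaming $a$ as $z$ turns $S$ into $S_2$. So $(G-a)\cup S$ contains a copy of $(G_2-z)\cup S_2$, which has a forced pair by induction.

Finally, if $a\in V(G_1)$ and $|S_1|\ge2$, then $(G_1-a)\cup S_1$ has a forced pair by induction. If this graph contains the edge $xy$, then $(G-a)\cup S$ contains $B$. Hence every coloring of $(G-a)\cup S$ restricts to a coloring of $(G_1-a)\cup S_1$, and the pair remains forced.
\end{proof}

\begin{lemma}\label{Rigid}
Let $u,u'$ be twins in an Ore graph $K$, and suppose that $H=K-u'$ has no forced pair. If a subgraph $S$ of $H$ contains a neighbor of $u$ and satisfies $|S|\ge2$ and $\rho(S)\le12$, then $S=H$.
\end{lemma}

\begin{proof}
Suppose first that $S$ contains $u$ and its three edges in $H$. Adding $u'$ and its four edges to $S$ gives a subgraph with $\rho\le5$. By Lemma~\ref{Subgraph}(1) this subgraph is $K$, so $S=H$.

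Otherwise $S_0=S-u$ has $\rho(S_0)\le12$. Also $|S_0|\ge3$, since $\rho(S)\le 12$ forces $|S|\ge4$. Let $a\in V(S_0)$ be a neighbor of $u$. By Lemma~\ref{Subgraph}(2), the graph $F=(K-a)\cup S_0$ has a forced pair. In $F$ the vertices $u,u'$ are adjacent, have degree three, and are interchanged by an automorphism. As $F$ is colorable, the forced pair is not $u,u'$, so by symmetry we may assume that it avoids $u'$. Every coloring of $F-u'$ extends to $u'$. Hence the pair is already forced in $F-u'\subseteq H$, a contradiction.
\end{proof}

\section{Potential}

For $R\subseteq V(G)$, we write $\rho(R)$, $T(R)$, $q(R)$ and $\pi(R)$ for the values on $G[R]$. Cloning a vertex may cost eight units of $\pi$, so as in~\cite{Postle} we must also consider graphs that fall slightly short of being counterexamples.

\begin{definition}
A critical graph $G$ is \emph{tight} if it is not Ore, $\pi(G)\ge36$, and Theorem~\ref{Main} holds for all graphs with fewer vertices.
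\end{definition}

A tight graph has $\rho(G)\le2$ by Theorem~\ref{KY}, and therefore
\begin{equation}\label{few}
q(G)\ge2.
\end{equation}

\begin{definition}
The \emph{boundary} of a proper subset $R$ of $V(G)$ consists of the vertices of $R$ that have a neighbor outside $R$. We call $R$ \emph{collapsible} if every coloring of $G[R]$ is constant on the boundary.
\end{definition}

When $G$ is critical and $|R|\ge2$, the boundary has at least two vertices, by $2$-connectivity. So if such a set $R$ is collapsible, then $G[R]$ has a forced pair.

\begin{lemma}\label{Gap}
Let $G$ be tight, let $R\subsetneq V(G)$ with $|R|\ge5$, and put $g=\pi(R)-\pi(G)$.
\begin{enumerate}
\item We have $g\ge80$. If $g<84$, then $|G-R|=4$.
\item If $g<130$, then $R$ is collapsible or $G-R$ is a single low vertex of $G$.
\item Suppose $q(R)\le0$. Then $g\ge104$, and if $g<134$, then $R$ is collapsible.
\end{enumerate}
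\end{lemma}

\begin{proof}
Let $\phi$ be any coloring of $G[R]$. Add a clique $x_1,\dots,x_4$ to $G-R$, and join $x_i$ to each vertex of $G-R$ that has a neighbor of color $i$ in $R$. A coloring of this graph would combine with $\phi$ to color $G$. So the graph has a critical subgraph $W$, and $|W|<|G|$. Put
$$X=V(W)\cap\{x_1,\dots,x_4\},\qquad s=|X|,\qquad R'=R\cup V(W-X).$$
Then $s\ge1$, since $G-R$ is colorable, and $R'\ne R$.

Each edge of $W$ with an end outside $X$ comes from an edge of $G[R']$, and we choose one such edge to represent it. Let $j$ be the number of edges of $G[R']$ that are neither inside $R$ nor representatives, plus the number of non-adjacent pairs in $W[X]$. Then
$$\rho(R')=\rho(R)+\rho(W)-\rho(K_s)-4j,\qquad q(R')\le q(R)+q(W-X),$$
and so
\begin{equation}\label{drop}
\pi(R)-\pi(R')\ge17\bigl(\rho(K_s)-\rho(W)\bigr)-q(W-X)+68j.
\end{equation}
If $W$ is not Ore, we use $\pi(W)\le42$ and $q(W-X)\le q(W)+7s$. If $W$ is Ore, we use $\rho(W)=5$ and $q(W-X)\le-|W|-7+7(s-1)$, which follows from~\eqref{piece}. This gives the following lower bounds on $\pi(R)-\pi(R')-68j$.
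\begin{center}
\begin{tabular}{l|cccc}
 & $s=1$ & $s=2$ & $s=3$ & $s=4$\\ \hline
$W$ not Ore & $104$ & $182$ & $192$ & $134$\\
$W$ Ore & $75+|W|$ & $153+|W|$ & $163+|W|$ & $105+|W|$
\end{tabular}
\end{center}
Every entry is at least $80$. Repeating the construction until we reach $V(G)$ shows that $g\ge80$.

For the remaining assertions we may assume $g<134$. Then $R'=V(G)$, as otherwise $g\ge160$, and $j=0$, as otherwise $g\ge148$. So every edge leaving $R$ is a representative, and $X$ is a clique of $W$. By the table, one of the following holds.
\begin{itemize}
\item[(a)] $s=1$. Then $\phi$ is constant on the boundary of $R$.
\item[(b)] $s=4$ and $W=K_5$. Then $G-R$ is a single low vertex of $G$, and $q(W-X)=1$.
\item[(c)] $s=4$ and $W\ne K_5$ is Ore. Then Lemma~\ref{Packing}(2) gives $q(W-X)\le-|W|-2\le-11$, so $g\ge119+11=130$ by~\eqref{drop}.
\end{itemize}
If $g<84$, the table forces $s=1$ and $W=K_5$, which proves 1. As $\phi$ was arbitrary, the three cases prove 2. Finally, if $W$ is Ore, then $q(W-X)\le1$ in each case, so $q(R)\le0$ would give $q(G)\le1$, contrary to~\eqref{few}. Thus when $q(R)\le0$, case (a) holds for every $\phi$, with $W$ not Ore. This proves 3.
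\end{proof}

\section{Structure of Tight Graphs}

\begin{lemma}\label{Forced}
Let $G$ be tight, and suppose that $G[R]$ has a forced pair for some $R\subsetneq V(G)$. Then $\pi(G)\le38$. Moreover, either $|G-R|\le4$ or $G$ has a triplet.
\end{lemma}

\begin{proof}
Let $a,b$ be the forced pair. Then $G[R]+ab$ has a critical subgraph $J$, which uses the new edge $ab$. By shrinking $R$ we may assume that $R=V(J)$. We have $\rho(R)\le\rho(J)+4$ and $q(R)\le q(J-a)+1$.

If $J$ is not Ore, then $\pi(R)\le\pi(J)+68+8\le118$. Lemma~\ref{Gap}(1) gives $\pi(G)\le38$. Since $118-36<84$, it also gives $|G-R|=4$.

If $J$ is Ore, then $q(R)\le-|J|-6$ by~\eqref{piece}, so $\pi(R)\le147-|J|$. Lemma~\ref{Gap}(3) gives $36\le\pi(G)\le43-|J|$. Hence $J=K_5$ and $\pi(G)\le38$. Since $142-36<134$, the set $R$ is collapsible. Its boundary is then an independent set of at least two vertices, so it is $\{a,b\}$. The other three vertices of $R$ form a triplet.
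\end{proof}

\begin{lemma}\label{Twins}
Let $G$ be a tight graph with no triplet. Then any twins $u,u'$ of $G$ lie in a clique of four low vertices.
\end{lemma}

\begin{proof}
Let $a_1,a_2,a_3$ be the common neighbors of $u$ and $u'$. They have three different colors in every coloring of $G-u-u'$, as otherwise the coloring would extend to $G$.

\medskip
\noindent{\bf Claim.} \emph{Let $\{i,j,k\}=\{1,2,3\}$, and suppose that $a_k$ is not low. Then there is a set $A_k\subseteq V(G)$ with $|A_k|\le4T(G)-4$ such that $a_i$ and $a_j$ differ in every coloring of $G[A_k\cup\{a_i,a_j\}]$.}
\medskip

If $a_i$ and $a_j$ are adjacent, take $A_k=\emptyset$. This is allowed because $G$ contains a triangle. Otherwise identify $a_i$ and $a_j$ to a vertex $w$ in $G-u-u'$. The resulting graph is not colorable, so it has a critical subgraph $J$, which must contain $w$. If $J$ is Ore, then $A_k=V(J-w)$ works, by~\eqref{piece}.

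Suppose that $J$ is not Ore, and let $R=V(J-w)\cup\{a_i,a_j,u,u'\}$. Compared with $J$, the graph $G[R]$ has three more vertices and at least five more edges. The triangle $uu'a_i$ shows that $T(R)\ge T(J-w)+1\ge T(J)$. Hence
$$\pi(R)\le\pi(J)+17\cdot7+3\le164.$$
If $a_k\in R$, then the edges $ua_k$ and $u'a_k$ improve this to $\pi(R)\le28<\pi(G)$, which is impossible by Lemma~\ref{Gap}(1). So $a_k\notin R$. The adjacent vertices $u,u'$ are then in the boundary of $R$, so $R$ is not collapsible. As $164-36<130$, Lemma~\ref{Gap}(2) shows that $a_k$ is low. This contradiction proves the claim.

Suppose that two of the three common neighbors, say $a_1$ and $a_2$, are not low. Let $U=A_1\cup A_2\cup\{u,u',a_1,a_2,a_3\}$. In every coloring of $G[U]$, both $a_1$ and $a_2$ avoid the colors of the triangle $uu'a_3$, so they form a forced pair. By Lemma~\ref{Forced}, at most four vertices lie outside $U$. Thus
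$$|G|\le2(4T(G)-4)+5+4=8T(G)+1,$$
contrary to~\eqref{few}.

So we may assume that $a_1$ and $a_2$ are low, and it remains to show that they are adjacent. This is a special case of a theorem of Gallai~\cite{Gallai}, and it is quick to check. Suppose that they are not adjacent, and color $G-\{u,u',a_1,a_2\}$. Each of $a_1,a_2$ has at least two available colors. Either the color of $a_3$ is available for one of them, or they have an available color in common. In both cases we can color $G-u-u'$ with at most two colors on $a_1,a_2,a_3$, a contradiction.
\end{proof}

\section{Properties of a Minimum Counterexample}

Suppose that Theorem~\ref{Main} is false. Let $G$ be a counterexample with the fewest vertices and, subject to that, the fewest edges. Since $\pi=154|V|-68|E|-8T$ is even, we have $\pi(G)\ge44$. In particular, $G$ is tight.

\begin{lemma}\label{Basic}
The following hold.
\begin{enumerate}
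\item No subgraph of $G$ with fewer vertices than $G$ has a forced pair.
\item $G$ contains no $K_5-e$, no clique of four low vertices, and no twins.
\item If $5\le|R|\le|G|-2$, then $\pi(R)\ge174$. If $|R|\ge5$ and $q(R)\le0$, then $\pi(R)\ge178$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 follows from Lemma~\ref{Forced}. So no proper subset of at least five vertices is collapsible, and part 3 follows from Lemma~\ref{Gap}. (A set with $q(R)\le0$ is proper, by~\eqref{few}.)

Since $|G|\ge6$, part 1 excludes $K_5-e$, and hence triplets. Suppose that $Q$ is a clique of four low vertices. Each of them has one neighbor outside $Q$, and these neighbors are not all the same vertex, as $G\ne K_5$. A coloring of $G-Q$ that gave two of these neighbors different colors would extend to $Q$. So $G-Q$ has a forced pair, contrary to part 1. Lemma~\ref{Twins} now excludes twins.
\end{proof}

\begin{lemma}\label{Clone}
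Let $u,v$ be adjacent low vertices of $G$. Then $G-v$ has a subgraph $H_{uv}$ containing $u$ that becomes an Ore graph when a twin $u'$ of $u$ is added.
\end{lemma}

\begin{proof}
Let $a_1,a_2,a_3$ be the neighbors of $u$ other than $v$. Form $G'$ from $G-v$ by adding a vertex $u'$ adjacent to $u,a_1,a_2,a_3$. Given a coloring of $G'$, we could color $v$ differently from its three neighbors other than $u$, and then give $u$ one of the two colors used on $\{u,u'\}$. This would color $G$. So $G'$ has a critical subgraph $K$. Since $G'-u\cong G'-u'=G-v$ is colorable, $K$ contains $u$ and $u'$ with all their edges. If $K$ is Ore, then $H_{uv}=K-u'$ is as required. Suppose that $K$ is not Ore, so that $|K|\ge6$.

If $|K|<|G|$, then the set $R=V(K-u')$ has $5\le|R|\le|G|-2$ and
$$\pi(R)\le\pi(K)+17\cdot7+7\le168,$$
contrary to Lemma~\ref{Basic}(3). So $K$ spans $G'$. Now $G'$ has as many vertices and edges as $G$, and $T(G')\le T(G)+1$. Hence $\pi(G')\ge\pi(G)-8\ge36$. If $K$ omitted an edge of $G'$, then $\pi(K)\ge36+68$, and $K$ would be a counterexample with fewer edges than $G$. Thus $K=G'$, and $G'$ is tight.

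Note that if $a_i$ is low in $G'$, then in $G$ it is low and adjacent to $v$, because it has gained the neighbor $u'$.

Suppose that $G'$ has a triplet. Its closed neighborhood induces $K_5-e$, since $G'$ contains no $K_5$. This subgraph contains both $u$ and $u'$, because $G-v$ contains no $K_5-e$. As $u$ and $u'$ are adjacent, at least one of them is in the triplet, and so some $a_i$ is a twin of $u$ in $G'$. But then $a_i$ is a twin of $u$ in $G$, contrary to Lemma~\ref{Basic}(2).

So Lemma~\ref{Twins} applies to $G'$, and we may assume that $u,u',a_1,a_2$ form a clique of low vertices of $G'$. Then $u,v,a_1,a_2$ form a clique of low vertices of $G$, again contrary to Lemma~\ref{Basic}(2).
\end{proof}

Fix such a graph $H_{uv}$ for each ordered pair $u,v$ of adjacent low vertices. It has $\rho(H_{uv})=12$, it has no forced pair, and it contains the three edges at $u$ other than $uv$. Its minimum degree is three, and each of its vertices of degree three is $u$ or a neighbor of $u$.

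\begin{lemma}\label{Overlap}
If $H_{uv}$ and $H_{yz}$ have at least two common vertices, one of which is adjacent to both $u$ and $y$, then $H_{uv}=H_{yz}$.
\end{lemma}

\begin{proof}
Let $U=V(H_{uv})\cup V(H_{yz})$. By~\eqref{piece} we have $|U|\le2(4T(U)-4)-2$, that is, $q(U)\le-10$. If $|U|\ge5$, then Lemma~\ref{Basic}(3) gives $17\rho(U)\ge188$, so $\rho(U)\ge12$. The same bound is clear if $|U|=4$. Therefore $S=H_{uv}\cap H_{yz}$ satisfies
$$\rho(S)=24-\rho(H_{uv}\cup H_{yz})\le24-\rho(U)\le12.$$
Two applications of Lemma~\ref{Rigid} give $H_{uv}=S=H_{yz}$.
\end{proof}

Call a low vertex of $G$ \emph{matched} if it has a low neighbor.

\begin{lemma}\label{Local}
Every low vertex has at most one low neighbor. Every vertex of degree five has at most one matched neighbor.
\end{lemma}

\begin{proof}
Suppose that a low vertex $u$ has two low neighbors $v$ and $z$. The other two neighbors of $u$ lie in both $H_{uv}$ and $H_{uz}$, so these graphs are equal by Lemma~\ref{Overlap}. But $z$ lies in the first and not in the second.

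Suppose that a vertex $a$ of degree five has two matched neighbors $u$ and $y$, with low neighbors $v$ and $z$ respectively. Then $a$ has degree at least three in each of $H_{uv}$ and $H_{yz}$, so these graphs share an edge at $a$. By Lemma~\ref{Overlap} they are equal. Hence $y$ has degree three in $H_{uv}$, and so it is adjacent to $u$. Also $y\ne v$, since $v\notin V(H_{uv})$. Thus $u$ has two low neighbors, which we have just excluded.
\end{proof}

\section{Discharging}

The last ingredient is the Main Lemma of~\cite{KR}, applied to a critical graph with all lists of size four.

\begin{theorem}[Kierstead, Rabern~\cite{KR}]\label{KR}
If $I$ is an independent set in a $5$-critical graph $F$, then
$$\sum_{v\in I}d(v)\le\sum_{v\in V(F)}(d(v)-3).$$
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $G$ be the counterexample from Section 5. Give each vertex $v$ the charge $154-34d(v)$. The total charge is $\pi(G)+8T(G)$, which is positive.

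By Lemma~\ref{Local}, the low vertices induce a graph consisting of $L$ isolated vertices and $M$ disjoint edges, for some $L$ and $M$. Let $D$ be the set of vertices of degree at least five. For $v\in D$, let $m(v)$ be the number of matched neighbors of $v$. There is an independent set of $L+M$ low vertices, so Theorem~\ref{KR} gives the first of the relations
$$3L+2M\le\sum_{v\in D}(d(v)-3),\qquad 6M=\sum_{v\in D}m(v).$$
The second holds because each matched vertex has three neighbors in $D$. Each low vertex has charge $18$, so together the low vertices hold
$$18(L+2M)=6(3L+2M)+4\cdot6M\le\sum_{v\in D}\bigl(6(d(v)-3)+4m(v)\bigr).$$
We can therefore move all of their charge to $D$ so that each $v\in D$ receives at most $6(d(v)-3)+4m(v)$. The final charge of $v$ is then at most
$$136-28d(v)+4m(v).$$
If $d(v)=5$, this is at most zero, since $m(v)\le1$ by Lemma~\ref{Local}. If $d(v)\ge6$, it is at most $136-24d(v)<0$. So the total charge is not positive, a contradiction.
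\end{proof}

\begin{thebibliography}{9}

\bibitem{Gallai} T. Gallai, Kritische Graphen I, \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 8 (1963), 165--192.

\bibitem{GP} W. Gao and L. Postle, On the minimal edge density of $K_4$-free $6$-critical graphs, arXiv:1811.02940.

\bibitem{GLP} R. Gould, V. Larsen and L. Postle, Structure in sparse $k$-critical graphs, arXiv:2107.00976.

\bibitem{KR} H. A. Kierstead and L. Rabern, Extracting list colorings from large independent sets, \emph{J. Graph Theory} 86 (2017), 315--328; arXiv:1512.08130.

\bibitem{KY1} A. Kostochka and M. Yancey, Ore's conjecture on color-critical graphs is almost true, \emph{J. Combin. Theory Ser. B} 109 (2014), 73--101.

\bibitem{KY2} A. Kostochka and M. Yancey, A Brooks-type result for sparse critical graphs, \emph{Combinatorica} 38 (2018), 887--934; arXiv:1408.0846.

\bibitem{Postle} L. Postle, On the minimum number of edges in triangle-free $5$-critical graphs, \emph{European J. Combin.} 66 (2017), 264--280; arXiv:1602.03098.

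\end{thebibliography}

\end{document}
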